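\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{setting}[theorem]{Setting}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newtheorem{convention}[theorem]{Convention}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
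\newcommand{\fr}{\mathfrak r}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sO}{\mathcal O}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Ram}{Ram}

\begin{document}
\title{On wild ramification and centers of $F$-purity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Carvajal-Rojas and Fayolle showed that centers of $F$-purity pull back along a crepant finite cover that is tamely ramified over them, and that tameness is not necessary for this. We give a necessary and sufficient condition in terms of the $p$-part of the local degree. For Galois covers, we show that the condition does not depend on the Frobenius splitting, and that it is equivalent to tameness when the covering space is $F$-rational. If the covering space is moreover regular of dimension $d$, then tameness is automatic for $p>d+3$, whatever the degree. This bound is optimal for every $d\geq 2$.
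\end{abstract}
\maketitle

\section{Introduction}

In characteristic zero, log canonical centers pull back along crepant finite covers. For their counterparts in characteristic $p$, Schwede's centers of $F$-purity \cite{Sch}, wild ramification may prevent this. Carvajal-Rojas and Fayolle \cite{CRF} proved that a cover is tame over the centers exactly when the centers pull back \emph{and} their test ideals obey a trace formula. This leaves three questions. Exactly when do the centers pull back? When is the trace formula redundant? And in which characteristics can wild ramification coexist with a Frobenius splitting at all?

We answer the first question for all covers, and treat the other two for Galois covers. Here is what comes out in the regular case. In dimension one, the equivalence below is in \cite{CRF}.

\begin{mainthm}[Regular version]
Let $R\subset S$ be a finite, generically Galois extension of $F$-finite normal domains, with $S$ regular. Let $\phi$ be a Frobenius splitting of $R$ that extends to a splitting $\psi$ of $S$. The following are equivalent:
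\begin{enumerate}
\item $S/R$ is tamely ramified over every center of $F$-purity of $(R,\phi)$.
\item Every prime over a center of $F$-purity of $(R,\phi)$ is a center of $F$-purity of $(S,\psi)$.
\item $\Tr(S)=R$.
\end{enumerate}
If $p>\dim S+3$, then all three hold. For every $d\geq2$ and every prime $p\leq d+3$, there is an example of dimension $d$ in which all three fail.
\end{mainthm}

\begin{convention}
Apart from liftings modulo $p^2$ and an auxiliary tensor product in Section~\ref{sec.bounds}, rings are noetherian $F$-finite $\F_p$-algebras. We put $q=p^e$. A \emph{Cartier pair} $(R,\phi)$ is a ring with a map $\phi\in\Hom_R(F^e_*R,R)$, which we view as an additive map satisfying $\phi(r^qr')=r\phi(r')$. The pair is \emph{$F$-pure} if $\phi$ is surjective, and $\phi$ is a \emph{splitting} if $\phi(1)=1$. We write $(R,\phi)\subset(S,\psi)$ when $\psi$ restricts to $\phi$.
\end{convention}

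\subsection{Some history and background}
An ideal $\fa\subset R$ is a \emph{$\phi$-ideal}, or is \emph{compatible}, if $\phi(\fa)\subset\fa$. It is \emph{uniformly compatible} if this holds for all $e$ and all $\phi$. A \emph{center of $F$-purity}, or simply a \emph{center}, is a compatible prime that does not contain $\phi(R)$. We denote by $\beta_\p$ the largest $\phi$-ideal inside a prime $\p$. For an $F$-pure pair, $V(\beta_\p)$ is thus the smallest center passing through $\p$.

Let $(R,\phi)\subset(S,\psi)$ be a finite extension of normal domains with $\phi\neq0$, and let $L/K$ be the extension of fraction fields. Schwede and Tucker \cite{ST} showed that $L/K$ is separable and that the cover $f\colon \Spec S\to\Spec R$ is crepant: the boundary divisors of the two maps satisfy $\Delta_\psi=f^*\Delta_\phi-\Ram_f$. Following \cite{CRF}, the extension is \emph{fibered} if primes over compatible primes are compatible and centers contract to centers. For $F$-pure pairs, this says that the centers of $(S,\psi)$ are the primes over the centers of $(R,\phi)$, so that the Cohen--Seidenberg theorems hold for centers. Also following \cite{CRF}, $S/R$ is \emph{tamely ramified over $\p$} if the ideal
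\[
\p^{\Tr}=\{s\in S\mid \Tr(sS)\subset\p\}
\]
equals $\sqrt{\p S}$.

Speyer \cite{Spe} proved that compatibly split subvarieties pull back when $p>[L:K]$. Building on this and on \cite{CRS}, the main theorem of \cite{CRF} states the following for $F$-pure pairs. The extension is tamely ramified over all centers if and only if it is fibered and
\begin{equation}\label{eq.rule}
\Tr\big(\tau_\q(S,\psi)\big)=\tau_{\q\cap R}(R,\phi)
\end{equation}
for all centers $\q$, or just for those of height at least $2$. Here $\tau_\q$ is the smallest compatible ideal not contained in $\q$. These conditions imply that $\Tr(S)=R$, and the converse holds when $L/K$ is Galois. A cone over an ordinary elliptic curve \cite[\S6]{CRF} shows that a fibered extension need not be tame.

\subsection{Overview of the paper}
For $\q\in\Spec S$, let $\deg(\q)$ be the degree of the induced extension of strict henselizations, and let $w(\q)$ be the exponent of $p$ in $\deg(\q)$. For an automorphism $\sigma$ of $S$, let $\Fix(\sigma)\subset\Spec S$ be the closed set defined by the elements $\sigma(s)-s$.

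\begin{mainthm}
Let $(R,\phi)\subset(S,\psi)$ be a finite extension of $F$-pure Cartier pairs, where $R$ and $S$ are normal domains.
\begin{enumerate}
\item The extension is fibered if and only if $w(\q)=w(\beta_\q)$ for all $\q\in\Spec S$. It is tamely ramified over all centers if and only if $w=0$ identically, that is, if and only if it is tamely ramified everywhere.
\end{enumerate}
Suppose further that $L/K$ is Galois with group $G$.
\begin{enumerate}
\setcounter{enumi}{1}
\item The extension is fibered if and only if the minimal primes of $\Fix(\sigma)$ are uniformly compatible for every $\sigma\in G$ of $p$-power order. In particular, being fibered does not depend on $\phi$.
\item If $S$ is $F$-rational, then the extension is fibered if and only if it is tamely ramified everywhere, if and only if $\Tr(S)=R$.
\item If $S$ is regular and $p>\dim S+3$, then the extension is tamely ramified everywhere. The same holds for arbitrary $S$ if $\Omega_{S/\F_p}$ is locally generated by $N$ elements and $p>1+N(3N-1)/2$.
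\item If $\dim S\leq3$ and $p>5$, then the extension is fibered.
\end{enumerate}
\end{mainthm}

Part (a) is proved in Sections~\ref{sec.degrees} and~\ref{sec.criterion}, where the criterion for being fibered is given without assuming $F$-purity. It separates the two conditions of \cite{CRF}: being fibered says that $w$ is determined by its values at the centers, and \eqref{eq.rule} says that those values are zero.

Parts (b), (c), and (e) are proved in Section~\ref{sec.Galois}. The key fact is that an isolated fixed point of $\Z/p$ on a normal Cohen--Macaulay ring with an invariant splitting is Gorenstein and carries no boundary. Part (c) removes \eqref{eq.rule} from the theorem of \cite{CRF} for $F$-rational Galois covers.

Part (d) is proved in Section~\ref{sec.bounds}. For Galois covers, it replaces the bound $p>[L:K]$ by bounds that do not involve the degree. The sharp one comes from lifting the group action modulo $p^2$.

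In Section~\ref{sec.examples} we show that the bounds $p>\dim S+3$ and $p>5$ are optimal, and that (c), (d), and (e) fail for non-Galois covers. We do not claim that the quadratic bound in (d) is optimal. We also do not know whether $p>\dim S+3$ forces a singular Galois cover of dimension at least $4$ to be fibered; see Question~\ref{question}.

\section{Local Degrees and Tame Ramification}\label{sec.degrees}

In this preliminary section, we collect the known facts that we use and express tame ramification through local degrees. A Cartier pair $(B,\psi)$ with $B$ a domain is \emph{$F$-regular} if $\psi\neq0$ and its only $\psi$-ideals are $0$ and $B$. Then $B$ is strongly $F$-regular. A strongly $F$-regular domain is normal and Cohen--Macaulay, and it has no nonzero proper uniformly compatible ideal.

\begin{itemize}
\item[(F1)] Sums, intersections, and minimal primes of $\phi$-ideals are $\phi$-ideals, and $\beta_\p$ is prime. If $\phi$ is surjective, then all $\phi$-ideals are radical. See \cite[\S4]{CRF}.
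\item[(F2)] If $(A,\phi)\subset(B,\psi)$ is a finite extension of domains with $\phi\neq0$, then the extension of fraction fields is separable, $\psi$ is the only extension of $\phi$, and $\Tr\circ\,\psi=\phi\circ\Tr$ on fraction fields. See \cite{ST} or \cite[\S\S2, 6]{CRF}.
\item[(F3)] If $A$ is a strict henselization of $R$ at a prime, then $A\otimes_RF^e_*R=F^e_*A$. So $\phi$ extends uniquely to $A$, and $\beta_\fa\cap R=\beta_{\fa\cap R}$ for all $\fa\in\Spec A$; see \cite[\S5]{CRF}. As the fibers of $R\to A$ have dimension zero, $\fa$ is compatible if and only if $\fa\cap R$ is.
\item[(F4)] If $S$ is $F$-pure and $\q\in\Spec S$, then the largest uniformly compatible ideal $\fb\subset\q$ is prime, and $(S/\fb)_\q$ is strongly $F$-regular. See \cite{AE,Sch}.
\end{itemize}

For the rest of this section, $R\subset S$ is a finite extension of normal domains with $L/K$ separable.

\begin{definition}
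Let $\q\in\Spec S$ lie over $\p$. The \emph{local degree} $\deg(\q)$ is the generic degree of the finite extension of normal domains $R_\p^{\mathrm{sh}}\subset S_\q^{\mathrm{sh}}$. The \emph{wild exponent} $w(\q)$ is the $p$-adic valuation of $\deg(\q)$.
\end{definition}

A prime of $S_\q^{\mathrm{sh}}$ has the same local degree over $R_\p^{\mathrm{sh}}$ as its contraction to $S$ has over $R$, because the strict henselizations agree. The next lemma is a standard computation; compare \cite{Spe} and \cite[\S3]{CRF}.

\begin{lemma}\label{lem.degree}
Let $\p\in\Spec R$, and let $\q$ range over the primes of $S$ lying over $\p$.
\begin{enumerate}
\item $[L:K]=\sum_\q\deg(\q)\,[\kappa(\q):\kappa(\p)]_{\mathrm{sep}}$.
\item $\p^{\Tr}$ is the intersection of those $\q$ with $w(\q)=0$. Thus $S/R$ is tamely ramified over $\p$ if and only if $w(\q)=0$ for all $\q$, and $\Tr(S)\not\subset\p$ if and only if $w(\q)=0$ for some $\q$.
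\item If $L/K$ is Galois with group $G$, then $\deg(\q)$ is the order of the inertia group $I_\q=\{\sigma\in G\mid\q\in\Fix(\sigma)\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $S\otimes_RR_\p^{\mathrm{sh}}$ is a product of strict henselizations of $S$, one for each $R$-algebra homomorphism $y\colon S\to\overline{\kappa(\p)}$. There are $[\kappa(\q):\kappa(\p)]_{\mathrm{sep}}$ such homomorphisms with kernel $\q$. Taking ranks gives (a). In the Galois case, $G$ permutes the $y$ transitively with stabilizers $I_{\ker y}$, which gives (c).

The normalization of $R_\p^{\mathrm{sh}}$ in a finite Galois extension of its fraction field is local, with purely inseparable residue extension. Hence conjugate elements have the same residue. Computing the trace on each factor, we find that the image of $\Tr(ss')$ in $\overline{\kappa(\p)}$ is
\[
\sum_y\deg(\ker y)\,y(s)\,y(s').
\]
By linear independence of characters, this vanishes for all $s'\in S$ if and only if $\deg(\ker y)\,y(s)=0$ for all $y$. This proves (b).
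\end{proof}

\section{A Criterion for Fibered Extensions}\label{sec.criterion}

We first look at the restriction of a cover to a minimal center. The following is a variant of the trace formula for test ideals in \cite{ST}. We need it for a base that is not known to be normal.

\begin{lemma}\label{lem.stratum}
Let $(A,\phi)\subset(B,\psi)$ be a finite extension of strictly henselian local domains, of generic degree $n$, with $\phi\neq0$. Suppose that $(B,\psi)$ is $F$-regular. Then $(A,\phi)$ is $F$-regular if and only if $p\nmid n$.
\end{lemma}

\begin{proof}
Let $\fc\neq0$ be a $\phi$-ideal. The ideal $\{b\in B\mid\Tr(bB)\subset\fc\}$ is nonzero, since $\Tr(B)$ is a fractional ideal of $A$. It is a $\psi$-ideal, since $\Tr(b'\psi(b))=\phi(\Tr(b'^qb))$ by (F2). So it contains $1$, and $n=\Tr(1)\in\fc$. If $p\nmid n$, it follows that $\fc=A$.

Conversely, suppose that $(A,\phi)$ is $F$-regular. Then $A$ and $B$ are normal, and $\Tr(B)$ is a nonzero $\phi$-ideal. Thus $\Tr(B)=A$, and Lemma~\ref{lem.degree}(b) at the maximal ideal gives $p\nmid n$.
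\end{proof}

\begin{theorem}\label{thm.criterion}
Let $(R,\phi)\subset(S,\psi)$ be a finite extension of normal domains with $\phi\neq0$. It is fibered if and only if both of the following hold:
\begin{enumerate}
\item $w(\q)=w(\beta_\q)$ for all $\q\in\Spec S$.
\item $\kappa(\q)/\kappa(\q\cap R)$ is separable for every center $\q$ of $(S,\psi)$.
\end{enumerate}
Condition (b) is automatic if $\phi$ is surjective.
\end{theorem}

\begin{proof}
Let $\q$ be a center and $\p=\q\cap R$. If $\p$ is a center, then $\kappa(\q)/\kappa(\p)$ is separable by (F2). Conversely, if this extension is separable, then $\kappa(\q)=\kappa(\q)^q\,\kappa(\p)$. The nonzero map induced by $\psi$ on $\kappa(\q)$ is then nonzero on $\kappa(\p)$, so $\p$ is a center. Hence (b) says that centers contract to centers, which is clear if $\phi$ is surjective. We assume (b) from now on. We must show that (a) holds if and only if all primes over compatible primes are compatible.

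\begin{claim}
Let $\q\in\Spec S$ be not compatible, and put $\p=\q\cap R$ and $\p_0=\beta_\q\cap R$. Suppose that all primes over $\p_0$ are compatible. Then $w(\q)=w(\beta_\q)$ if and only if $\p_0=\beta_\p$.
\end{claim}

\begin{proof}[Proof of claim]
As $\q$ is not compatible, $\psi(S)\not\subset\q$. So $\beta_\q$ is a center, and by (b) so is $\p_0$. Let $(A,\m)\subset(B,\n)$ be the strict henselizations at $\p$ and $\q$, with the maps given by (F3). Put $\fb=\beta_\n$ and $\fa=\fb\cap A$. Then $\fb\cap S=\beta_\q$ and $\fa\cap R=\p_0$. The pair $(B/\fb,\psi)$ is $F$-regular by the maximality of $\fb$. The map $\phi$ is nonzero on $A/\fa$, as it is nonzero on $R/\p_0$.

Any prime of $B$ over $\fa$ contracts to a prime of $S$ over $\p_0$. It is therefore compatible by (F3), hence contained in $\fb$, and hence equal to $\fb$ by incomparability. Since $\kappa(\fb)/\kappa(\fa)$ is separable by (F2), Lemma~\ref{lem.degree}(a) for $A\subset B$ and $\fa$ reads
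\[
\deg(\q)=\deg(\beta_\q)\,[\kappa(\fb):\kappa(\fa)].
\]
By Lemma~\ref{lem.stratum}, the last factor is prime to $p$ if and only if $(A/\fa,\phi)$ is $F$-regular, that is, if and only if the inclusion $\fa\subset\beta_\m$ is an equality. By (F3), this is equivalent to $\p_0=\beta_\p$.
\end{proof}

Suppose that the extension is fibered. Condition (a) is trivial at compatible primes, so let $\q$ be not compatible. Then $\p_0$ is compatible, so the claim applies and $\p_0\subset\beta_\p$. By going-down, there is a prime $\q'\subset\q$ over $\beta_\p$. It is compatible, so $\q'\subset\beta_\q$ and $\beta_\p\subset\p_0$. The claim now gives $w(\q)=w(\beta_\q)$.

Conversely, assume (a), and let $\p$ be a compatible prime of least height having a non-compatible prime $\q$ over it. By incomparability, $\p_0\subsetneq\p$, so all primes over $\p_0$ are compatible. The claim gives $\p_0=\beta_\p=\p$, a contradiction.
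\end{proof}

\begin{corollary}\label{cor.tame}
In Theorem~\ref{thm.criterion}, suppose that $\phi$ is surjective. The following are equivalent:
\begin{enumerate}
\item $S/R$ is tamely ramified over every center of $(R,\phi)$.
\item $S/R$ is tamely ramified everywhere, that is, $w=0$.
\item The extension is fibered and $w$ vanishes at the centers of $(S,\psi)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm.criterion} shows that (b) and (c) are equivalent, and (b) clearly implies (a). Suppose that $w(\q)>0$, and let $(A,\m)\subset(B,\n)$ be the strict henselizations at $\p=\q\cap R$ and $\q$. By Lemma~\ref{lem.degree}(b) and (F2), $\Tr(B)$ is a proper $\phi$-ideal, so it lies in $\beta_\m$. By the same lemma, $w$ is positive at every prime of $B$ over $\beta_\m$. Contracting one of them to $S$ shows that $S/R$ is not tamely ramified over the center $\beta_\p$. So (a) implies (b).
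\end{proof}

\begin{remark}
For a center $\q$ over a center $\p$, formula \eqref{eq.rule} holds if and only if $\p^{\Tr}\subset\q$; see \cite[\S6]{CRF}. By Lemma~\ref{lem.degree}(b), this means $w(\q)=0$. The equivalence of (a) and (c) above thus recovers the characterization of tameness in \cite{CRF}.
\end{remark}

\section{Fibered Galois Covers}\label{sec.Galois}

In this section and the next, $R$ and $S$ are as follows.

\begin{setting}\label{setting}
Let $(R,\phi)\subset(S,\psi)$ be a finite extension of normal domains with $\phi$ surjective and $L/K$ Galois with group $G$. By the uniqueness in (F2), $\psi$ commutes with $G$. Fix $r_0\in R$ with $\phi(r_0)=1$ and put $\psi_0(s)=\psi(r_0s)$. This is a splitting that commutes with $G$, and every $\psi$-ideal is a $\psi_0$-ideal.
\end{setting}

\begin{proposition}\label{prop.fix}
The extension is fibered if and only if the minimal primes of $\Fix(\sigma)$ are $\psi$-compatible for every $\sigma\in G$ of $p$-power order. Equivalently, $\q\in\Fix(\sigma)$ implies $\beta_\q\in\Fix(\sigma)$ for all such $\sigma$.
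\end{proposition}

\begin{proof}
The group $I_\q$ stabilizes $\q$, and so it stabilizes $\beta_\q$. Hence $I_{\beta_\q}$ is a normal subgroup of $I_\q$. By Lemma~\ref{lem.degree}(c), $w(\q)=w(\beta_\q)$ means that its index is prime to $p$, that is, that it contains every element of $I_\q$ of $p$-power order. Now apply Theorem~\ref{thm.criterion}, and note that a closed set is stable under $\q\mapsto\beta_\q$ exactly when its minimal primes are compatible.
\end{proof}

\subsection{Isolated fixed points}
Let $\sigma$ generate a group of order $p$ and put $\delta=\sigma-1$. The group algebra is $\Lambda=\F_p[\delta]/\langle\delta^p\rangle$, and $1+\sigma+\dots+\sigma^{p-1}=\delta^{p-1}$. Every $\Lambda$-module $M$, finitely generated or not, is a direct sum of modules $\Lambda/\langle\delta^i\rangle$. We call the set of those $0<i<p$ that occur the \emph{type} of $M$. Thus $M$ is free if and only if its type is empty, if and only if $\ker\delta=\delta^{p-1}M$. We use two properties of types.

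First, suppose that $0\to M'\to M\to M''\to0$ is exact with $M$ free. By Schanuel's lemma, $i$ is in the type of $M'$ if and only if $p-i$ is in the type of $M''$.

Second, suppose that $M$ is a module over a local ring on which $\sigma$ acts linearly. Then $M$ and its Matlis dual have the same type. Indeed, $i$ is in the type if and only if either, equivalently each, of the maps
\[
\delta^{i-1}M/\delta^iM\xrightarrow{\ \delta\ }\delta^iM/\delta^{i+1}M,
\qquad
\ker\delta^{i+1}/\ker\delta^i\xrightarrow{\ \delta\ }\ker\delta^i/\ker\delta^{i-1}
\]
fails to be bijective, and a faithful exact duality exchanges these two maps.

The proof below compares group cohomology with local cohomology, an idea used by Fogarty \cite{Fog} to compute the depth of rings of invariants.

\begin{theorem}\label{thm.isolated}
Let $(B,\n)$ be a normal Cohen--Macaulay local domain of dimension $d$. Let $\sigma$ be an automorphism of order $p$ with $\Fix(\sigma)=\{\n\}$, such that $B$ is finite over its ring of invariants $(A,\m)$. Let $\psi\colon F^e_*B\to B$ be a splitting that commutes with $\sigma$. Then:
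\begin{enumerate}
\item $B$ is Gorenstein, and $\psi$ generates $\Hom_B(F^e_*B,B)$ over $F^e_*B$.
\item If $p$ is odd, then $d$ is even.
\item If $d=2$ and $B$ is strongly $F$-regular, then $p\leq5$.
\end{enumerate}
\end{theorem}

\begin{proof}
Note that $d\geq1$, as $\sigma\neq1$. By excellence, we may assume that $A$ and $B$ are complete. The map $\psi$ restricts to a splitting $\phi$ of $A$. The ideal $\Tr(B)=\delta^{p-1}B$ is a $\phi$-ideal, so it is radical, and Lemma~\ref{lem.degree} shows that it vanishes exactly at $\m$. Therefore
\begin{equation}\label{eq.trace}
\delta^{p-1}B=\m.
\end{equation}
As $\ker\delta=A$ and $\delta B\subset\n$, we get $\ker\delta\cap\delta B=\delta^{p-1}B\neq\ker\delta$. So $B$ has type $\{1\}$.

By \eqref{eq.trace}, $B[1/a]$ is $\Lambda$-free for every $a\in\m$. Since $B$ is Cohen--Macaulay, the \v Cech complex on a system of parameters of $A$ gives an exact sequence
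\[
0\to B\to C^1\to\dots\to C^d\to H^d_\m(B)\to0
\]
in which each $C^i$ is $\Lambda$-free. Hence $H^d_\m(B)$ has type $\{1\}$ if $d$ is even and type $\{p-1\}$ if $d$ is odd. The same holds for its Matlis dual $\omega_B=\Hom_A(B,\omega_A)$. In particular, there is an invariant element $x\in\omega_B$ that is not in $\delta^{p-1}\omega_B$.

Fix an isomorphism $\Hom_A(F^e_*A,\omega_A)\cong F^e_*\omega_A$. By adjunction, it induces an equivariant isomorphism $\Hom_A(F^e_*B,\omega_A)\cong F^e_*\omega_B$. Dualizing $B\to F^e_*B\xrightarrow{\psi}B$, we obtain equivariant maps
\[
\omega_B\xrightarrow{\ \psi^\vee\ }F^e_*\omega_B\xrightarrow{\ C\ }\omega_B
\]
whose composition is the identity. So $\psi^\vee(x)$ is again invariant and not in $\delta^{p-1}\omega_B$. Since $\omega_B$ is reflexive of rank one, $\psi^\vee(x)=cx$ for a nonzero invariant element $c$ of the fraction field of $B$.

We compute $c$ after localizing at a height one prime of $B$ and identifying $\omega_B$ with $B$ there. Then $C$ generates $\Hom_B(F^e_*B,B)$, and $\psi=C(h\cdot-)$, where $h$ is a local equation of $(q-1)\Delta_\psi$. From $\psi(b)x=C(hx^qb)$ we get $\psi^\vee(x)=hx^q$. Consequently,
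\[
\Div c=(q-1)(\Div x+\Delta_\psi),
\]
and both divisors on the right are effective. Thus $c\in A$. If $c\in\m$, then $c=\delta^{p-1}b$ for some $b\in B$ by \eqref{eq.trace}, and $cx=\delta^{p-1}(bx)$, which is false. So $c$ is a unit, and $\Div x=\Delta_\psi=0$. By reflexivity, $x$ generates $\omega_B$ and $\psi$ generates $\Hom_B(F^e_*B,B)$. This proves (a). As $x$ is invariant, $\omega_B\cong B$ has type $\{1\}$, which proves (b).

For (c), suppose that $p>5$. The cover is \'etale over the punctured spectrum $U$ of $A$. Hence $\Delta_\phi=0$, and $\omega_A\cong\omega_B^\sigma=Ax$. So $A$ is Gorenstein, and the $\phi$-ideal $\m$ is uniformly compatible. In particular, $A$ is not strongly $F$-regular. By \cite[Theorem 1.2]{SaT}, which extends a theorem of Hara, an $F$-finite klt surface singularity of characteristic $p>5$ is strongly $F$-regular. Gorenstein rational singularities are canonical, so $A$ is not a rational singularity.

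Let $X'\to\Spec A$ be a resolution. The restriction $H^1(X',\sO_{X'})\to H^1(U,\sO_U)=H^2_\m(A)$ is injective \cite[\S2]{Lip}. Its image is nonzero, so it contains the one-dimensional socle. Let $\xi\in H^1(U,\sO_U)$ be the Frobenius-fixed class of our $\Z/p$-torsor over $U$. It vanishes on the cover, so it is killed by $\Tr(B)=\m$. Thus $\xi$ comes from a Frobenius-fixed class on $X'$. For both $Z=U$ and $Z=X'$ there is an Artin--Schreier sequence
\[
0\to A/(F-1)A\to H^1_{\text{\'et}}(Z,\Z/p)\to H^1(Z,\sO_Z)^{F=1}\to0.
\]
Comparing the two shows that the torsor extends to a torsor $Y'\to X'$.

Now $Y'$ is a resolution of $\Spec B$, and $B$ is a rational singularity \cite{Smi}. Take a finite affine cover of $X'$ and pull it back to $Y'$. The resulting \v Cech complex of $\sO_{Y'}$ is a finite resolution of $B$. Its terms are $\Lambda$-free, because the trace of a finite \'etale cover is surjective. So $B$ is $\Lambda$-free, contradicting that it has type $\{1\}$.
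\end{proof}

\subsection{Independence of the splitting}
We return to Setting~\ref{setting} and explain how Theorem~\ref{thm.isolated} applies there.

\begin{construction}\label{construction}
Let $\sigma\in G$ have $p$-power order and let $\q\in\Fix(\sigma)$. Let $\fb\subset\q$ be a $\sigma$-stable $\psi$-compatible prime such that $\fb\notin\Fix(\sigma)$ and $(S/\fb)_\q$ is normal and Cohen--Macaulay. Some power $\sigma'$ of $\sigma$ acts on $S/\fb$ with order $p$. Choose a minimal prime $\fr\subset\q$ of $\Fix(\sigma')\cap V(\fb)$, and put $B=(S/\fb)_\fr$.

The ring $S/\fb$ is finite over its $\sigma'$-invariants, which contain the image of $R$. Being $\sigma'$-stable, $\fr$ is the only prime over its contraction to the invariants. So $B$ is finite over $B^{\sigma'}$. Thus $B$, $\sigma'$, and the splitting induced by $\psi_0$ satisfy the hypotheses of Theorem~\ref{thm.isolated}, and $\dim B\geq1$.
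\end{construction}

\begin{theorem}\label{thm.uniform}
The extension is fibered if and only if the minimal primes of $\Fix(\sigma)$ are uniformly compatible for every $\sigma\in G$ of $p$-power order.
\end{theorem}

\begin{proof}
The condition is sufficient by Proposition~\ref{prop.fix}. Suppose that the extension is fibered, and let $\q$ be a minimal prime of $\Fix(\sigma)$. Let $\fb\subset\q$ be as in (F4). It is $\sigma$-stable because $\q$ is. If $\fb\neq\q$, then Construction~\ref{construction} applies and gives a strongly $F$-regular ring $B$. Its maximal ideal is nonzero, and it is $\psi_0$-compatible by Proposition~\ref{prop.fix} and (F1). By Theorem~\ref{thm.isolated}(a), $\psi_0$ generates $\Hom_B(F^e_*B,B)$, so this ideal is uniformly compatible in $B$. This contradicts strong $F$-regularity. Hence $\q=\fb$.
\end{proof}

\begin{corollary}\label{cor.Frational}
If $S$ is $F$-rational, then the extension is fibered if and only if it is tamely ramified everywhere, if and only if $\Tr(S)=R$.
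\end{corollary}

\begin{proof}
The last two conditions are equivalent by Lemma~\ref{lem.degree}, as $w$ is constant on fibers. They imply the first by Corollary~\ref{cor.tame}. Suppose that the extension is fibered but $w\neq0$. Then some $\sigma\in G$ of order $p$ has a fixed point. Let $\q$ be a minimal prime of $\Fix(\sigma)$. The ring $S_\q$ is $F$-rational, hence Cohen--Macaulay. By Construction~\ref{construction} with $\fb=0$ and Theorem~\ref{thm.isolated}(a), it is Gorenstein. A Gorenstein $F$-rational ring is strongly $F$-regular; see \cite{HH} for these facts. But $\q\neq0$ is uniformly compatible by Theorem~\ref{thm.uniform}, a contradiction.
\end{proof}

\begin{corollary}\label{cor.threefolds}
If $\dim S\leq3$ and $p>5$, then the extension is fibered.
\end{corollary}

\begin{proof}
If not, Proposition~\ref{prop.fix} gives $\sigma$ of $p$-power order and $\q\in\Fix(\sigma)$ with $\beta_\q\notin\Fix(\sigma)$. The pair $((S/\beta_\q)_\q,\psi)$ is $F$-regular. Construction~\ref{construction} with $\fb=\beta_\q$ then gives a strongly $F$-regular $B$ with $1\leq\dim B\leq3$. This contradicts parts (b) and (c) of Theorem~\ref{thm.isolated}.
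\end{proof}

\section{Bounds on the Characteristic}\label{sec.bounds}

We keep Setting~\ref{setting} and prove part (d) of the Main Theorem. A wild automorphism need not preserve a coefficient field, so we first pass to a ring where it does.

\begin{lemma}\label{lem.formal}
Let $\sigma\in I_\q$ have order $p$, and let $k$ be an algebraic closure of $\kappa(\q)$. There is an equivariant embedding $S\subset S'$ into a complete local $k$-algebra with residue field $k$, on which $\sigma$ acts $k$-linearly with order $p$, such that:
\begin{enumerate}
\item The cotangent space of $S'$ is equivariantly isomorphic to $\Omega_{S/\F_p}\otimes_Sk$.
\item There is a splitting $\psi'\colon F_*S'\to S'$ that commutes with $\sigma$.
\item If $S_\q$ is regular, then so is $S'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $J$ be the kernel of $k\otimes_{\F_p}S\to k$, and put
\[
S'_n=(k\otimes_{\F_p}S)/J^{[p^n]}=k\otimes_{S^{p^n}}S,\qquad S'=\varprojlim S'_n.
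\]
Since $\sigma\in I_\q$, the map $1\otimes\sigma$ preserves $J$. For $n\geq1$, $S'_n$ is a finite local $k$-algebra with cotangent space $J/J^2=\Omega_{S/\F_p}\otimes_Sk$, say of dimension $N$. So $S'$ is a quotient of $k[[x_1,\dots,x_N]]$ with the same cotangent space. As $S'_n$ arises from $S_\q/\q^{[p^n]}S_\q$ by extension of scalars from $\kappa(\q)^{p^n}$ to $k$, the map $S\to S'$ is injective.

The map $\psi_1(s)=\psi_0(s^{q/p})$ is a splitting $F_*S\to S$ that commutes with $\sigma$. The formula $a\otimes s\mapsto a^{1/p}\otimes\psi_1(s)$ defines compatible maps $S'_{n+1}\to S'_n$, and their limit is the required $\psi'$. Finally, if $S_\q$ is regular, then it has a $p$-basis with $N$ elements. In that case $S'_n\cong k[x_1,\dots,x_N]/\langle x_1^{p^n},\dots,x_N^{p^n}\rangle$, and $S'$ is a power series ring.
\end{proof}

\subsection{Automorphisms that lift modulo $p^2$}
Let $k$ be algebraically closed of characteristic $p\geq5$. Let $P=k[[x_1,\dots,x_N]]$, with maximal ideal $\n$, and let $\sigma$ be a $k$-automorphism of $P$ of order $p$. As before, $\delta=\sigma-1$. Let $m_1,m_2,\dots$ be the sizes of the Jordan blocks of $\sigma$ on $V=\n/\n^2$, and let $m$ be the largest one. We begin with a normal form for the quadratic part of $\sigma$.

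\begin{lemma}\label{lem.normal}
Suppose that $m<p$. There are coordinates $x_{i,j}$ on $P$, for $0\leq j<m_i$, with the following property. If we assign the weights
\[
\wt x_{i,j}=\frac{p+1-m_i}{2}+j,
\]
then $\delta x_{i,j}=x_{i,j+1}$ for $j<m_i-1$, and $\delta x_{i,m_i-1}$ is congruent modulo $\n^3$ to a quadratic form whose monomials have weight at least $(p+1+m_i)/2$.
\end{lemma}

\begin{proof}
Choose $x_i\in\n$ lifting generators of the Jordan blocks, and put $x_{i,j}=\delta^jx_i$. The weights define gradings by $\frac12\Z$ on $V$ and on $M=\n^2/\n^3=\operatorname{Sym}^2V$. These gradings do not change if we modify the $x_i$ by elements of $\n^2$. Let $D$ act as $\delta$ on $V$, and by the Leibniz rule on tensor products. On $M$, the map $\delta$ is the sum of $D$, which has degree $1$, and a map of degree $2$.

A \emph{string of length $a$} is a shift of the graded module $k[D]/\langle D^a\rangle$, and its \emph{midpoint} is the average of its degrees. Thus $V$ is a sum of strings of length less than $p$ with midpoint $p/2$. The following is a known property of tilting modules for $\mathrm{SL}_2$ (see \cite{DH}), and we include a proof.

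\begin{claim}
$M$ is a direct sum of strings, each of which has length $p$ or midpoint $p$.
\end{claim}

\begin{proof}[Proof of claim]
Let $V_a$ be the string of length $a$ and midpoint $0$. Let $\mathcal T$ be the class of finite sums of the $V_a$ with $a<p$ and of arbitrary strings of length $p$. By Krull--Schmidt, $\mathcal T$ is closed under summands. Up to shift, $V_2\otimes V_a$ is $k[s,t]/\langle s^2,t^a\rangle$ with $D=s+t$. For $2\leq a<p$, it has generators in degrees $0$ and $1$, and $D^a=ast^{a-1}\neq0$. Hence $V_2\otimes V_a\cong V_{a+1}\oplus V_{a-1}$. For $a=p$, it is $k[s,D]/\langle s^2,D^p\rangle$, a sum of two strings of length $p$. So $\mathcal T$ is closed under $V_2\otimes-$, and $V_a$ is a summand of $V_2^{\otimes(a-1)}$ for $a<p$. It follows that $V_a\otimes V_b\in\mathcal T$ for $a,b<p$. Since $p$ is odd, $M$ is a summand of $V\otimes V$, and the claim follows after shifting by $p$.
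\end{proof}

Fix $i$, put $a=m_i$, and let $z\in M$ be the class of $\delta^ax_i$. Then $\delta^{p-a}z=0$. Suppose that the lowest nonzero homogeneous component $z_0$ of $z$ has weight $p-t<(p+1+a)/2$. Then $D^{p-a}z_0=0$, and $2t\geq p-a$ because $2t$ is an integer. On a string with midpoint $p$, the map $D^{2t}$ is injective in weight $p-t$. So $z_0$ lies in a sum of strings of length $p$, and therefore $z_0=D^ay$ for a homogeneous $y\in M$. Subtracting a lift of $y$ from $x_i$ removes $z_0$ and otherwise changes $z$ only in higher weights. After finitely many such steps, $z$ has the required form.
\end{proof}

The next proof is a weighted form of Minkowski's argument on torsion in congruence subgroups.

\begin{theorem}\label{thm.lift}
Suppose that $\sigma$ lifts to a $W_2(k)$-automorphism of order $p$ of $\widetilde P=W_2(k)[[x_1,\dots,x_N]]$. Then $m\geq p-3$.
\end{theorem}

\begin{proof}
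We keep the names $\sigma$ and $\delta$ for the lifts. Let $T$ be either $\widetilde P$ or its quotient by the cube of its maximal ideal. Assign positive weights to the coordinates and to the element $p$. Let $T_{\geq t}$ be the ideal generated by the monomials $p^ax^\alpha$ of weight at least $t$.

Suppose that, for some $s>0$, every coordinate $x$ satisfies $\delta x\in T_{\geq\wt x+s}$. The identity $\delta(ab)=\delta(a)b+a\delta(b)+\delta(a)\delta(b)$ then gives $\delta T_{\geq t}\subset T_{\geq t+s}$ for all $t$. From $(1+\delta)^p=1$ we get
\[
p\,\delta x=-\sum_{j=2}^{p-1}\binom pj\delta^jx-\delta^px\ \in\ T_{\geq\wt x+\wt p+2s}+T_{\geq\wt x+ps}.
\]
Suppose also that, for some coordinate $x$, the element $p\,\delta x$ has a nonzero term of weight exactly $\wt x+\wt p+s$. Then
\begin{equation}\label{eq.weight}
\wt p\geq(p-1)s.
\end{equation}

Assume first that $m=1$. Let $s+1\geq2$ be the least order of the series $\delta x_i\in P$. Take $T=\widetilde P$, $\wt x_i=1$, and $\wt p=s+1$. Both suppositions hold, so $s+1\geq(p-1)s$. This is impossible for $p\geq5$.

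We may therefore assume that $2\leq m<p$. Lift the coordinates of Lemma~\ref{lem.normal} to $\widetilde P$ and keep their weights. Take
\[
T=\widetilde P/\langle p,x\rangle^3,\qquad s=1,\qquad\wt p=\frac{p+1+m}{2}.
\]
Every coordinate has weight at most $\wt p-1$. Together with Lemma~\ref{lem.normal}, this gives the first supposition. For a block with $m_i\geq2$, we have $p\,\delta x_{i,0}=p\,x_{i,1}\neq0$ in $T$, which gives the second. Now \eqref{eq.weight} reads $(p+1+m)/2\geq p-1$, that is, $m\geq p-3$.
\end{proof}

\subsection{Automatic tameness}

\begin{theorem}\label{thm.regular}
In Setting~\ref{setting}, suppose that $S_\q$ is regular and $w(\q)>0$. Then $\dim S_\q\geq p-3$.
\end{theorem}

\begin{proof}
We may assume that $p\geq5$. Choose $\sigma\in I_\q$ of order $p$. After replacing $\q$ by a smaller prime, we may assume that it is a minimal prime of $\Fix(\sigma)$. Then $d=\dim S_\q$ is even, by Construction~\ref{construction} with $\fb=0$ and Theorem~\ref{thm.isolated}(b).

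Let $P=S'$ and $\psi'$ be as in Lemma~\ref{lem.formal}, so that $P$ is a power series ring over $k$. We use Zdanowicz's functorial lifting of a Frobenius split ring \cite{Zda}:
\[
\widetilde P=W_2(P)\big/\{(0,b)\mid\psi'(b)=0\}.
\]
The set on the right is an ideal, since $(a_0,a_1)(0,b)=(0,a_0^pb)$. As $p\,(a_0,a_1)=(0,a_0^p)$ and $\psi'(a_0^p)=a_0$, multiplication by $p$ identifies $P$ with the kernel of $\widetilde P\to P$. So $\widetilde P$ is a flat lifting of $P$ over $W_2(k)$, and hence a power series ring over $W_2(k)$. Because $\sigma$ commutes with $\psi'$, it acts $W_2(k)$-linearly on $\widetilde P$ with order $p$.

By Theorem~\ref{thm.lift}, $\sigma$ has a Jordan block of size at least $p-3$ on $\Omega_{S/\F_p}\otimes_S\kappa(\q)$. In the exact sequence
\[
\q S_\q/\q^2S_\q\to\Omega_{S/\F_p}\otimes_S\kappa(\q)\to\Omega_{\kappa(\q)/\F_p}\to0,
\]
the first term has dimension $d$, and $\sigma$ acts trivially on the last. So all blocks have size at most $d+1$, and $d\geq p-4$. Since $d$ is even, $d\geq p-3$.
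\end{proof}

For singular $S$, a more direct argument gives a weaker bound that is still independent of the degree.

\begin{proposition}\label{prop.singular}
In Setting~\ref{setting}, suppose that $w(\q)>0$, and let $N$ be the dimension of $\Omega_{S/\F_p}\otimes_S\kappa(\q)$. Then $p-1\leq N(3N-1)/2$.
\end{proposition}

\begin{proof}
Choose $\sigma\in I_\q$ of order $p$, and let $(S',\n)$ and $\psi'$ be as in Lemma~\ref{lem.formal}. Present $S'$ as a quotient of $P=k[[x_1,\dots,x_N]]$ in such a way that $\delta x_i\in\langle x_{i+1},\dots,x_N\rangle+\n^2$ in $S'$. Put $\wt x_i=N+i-1$. These weights add up to $a=N(3N-1)/2$. Let $S'_{\geq t}$ be the ideal generated by the monomials of weight at least $t$. As $\n^2\subset S'_{\geq2N}$, we have $\delta S'_{\geq t}\subset S'_{\geq t+1}$ for all $t$.

Let $Q=p^n$. Since $F^n_*P$ is free, $\psi'^n$ lifts to $P$. The lift has the form $\Phi(h\cdot-)$, where $\Phi$ sends $x^\alpha$ to $\prod_ix_i^{(\alpha_i+1)/Q-1}$ if these exponents are integers, and to $0$ otherwise. Therefore
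\[
\psi'^n(S'_{\geq t})\subset S'_{\geq(t-(Q-1)a)/Q}.
\]
Choose $s\in S$ with $r=\delta^{p-1}s\neq0$, and let $\nu$ be the largest integer with $r\in S'_{\geq\nu}$. As $r$ is invariant,
\[
r=\psi'^n(r^Q)=\delta^{p-1}\psi'^n(sr^{Q-1}).
\]
Hence $\nu\geq p-1+(Q-1)(\nu-a)/Q$. Letting $n\to\infty$ gives $a\geq p-1$.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (a) is Theorem~\ref{thm.criterion} together with Corollary~\ref{cor.tame}. Parts (b), (c), and (e) are Theorem~\ref{thm.uniform}, Corollary~\ref{cor.Frational}, and Corollary~\ref{cor.threefolds}. Part (d) follows from Theorem~\ref{thm.regular} and Proposition~\ref{prop.singular}. The regular version follows from (a), (c), (d), and Example~\ref{ex.sharp} below.
\end{proof}

\section{Examples}\label{sec.examples}

A nonzero rational top form $\omega$ on a smooth variety defines a rational map $\psi$ by $C(s\omega)=\psi(s)\omega$, where $C$ is the Cartier operator. On a torus, the form $\bigwedge_id\log t_i$ gives the \emph{toric splitting}, whose only center is $0$.

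\begin{example}[The bound $p>\dim S+3$ is optimal]\label{ex.sharp}
Let $p\geq5$, and let $\Spec S=M_{0,p}$ be the moduli space over $\F_p$ of $p$ distinct ordered points $z_1,\dots,z_p$ on $\mathbb P^1$. It is smooth of dimension $p-3$. Cyclic relabeling is an automorphism $\sigma$ of order $p$. It fixes the configuration $z_i=i$, since $z\mapsto z+1$ is an automorphism of $\mathbb P^1$. For $p=5$, this is the action on the quintic del Pezzo surface that gives Artin's wild $E_8$ quotient; see \cite{Art,Tot}.

Normalize $z_1=0$ and $z_p=\infty$, and put $u_i=z_{i+1}-z_i$ for $1\leq i\leq p-2$. Then $M_{0,p}$ is an open subset of the torus with homogeneous coordinates $[u_1:\dots:u_{p-2}]$. The logarithmic volume form $\omega$ of this torus is known to be cyclically invariant up to sign; see \cite{Bro}. Indeed, $\sigma$ is given by $z'_i=-1/z_{i+1}$. So $u'_i=u_{i+1}/(z_{i+1}z_{i+2})$ for $i\leq p-3$, and $u'_{p-2}=1/z_{p-1}$. With $h=z_2\cdots z_{p-1}$, we get
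\[
\prod_iu'_i=h^{-2}\prod_iu_i,\qquad\bigwedge_idu'_i=\pm h^{-2}\bigwedge_idu_i.
\]
Thus $\bigwedge_id\log u_i$ is preserved up to sign. The substitution is homogeneous of degree $-1$, so contracting with the Euler vector field gives $\sigma^*\omega=\pm\omega$.

The toric splitting $\psi$ therefore commutes with $\sigma$ and restricts to a splitting $\phi$ of $R=S^\sigma$. At the fixed point $\q$, we have $w(\q)=1$ and $\beta_\q=0$. The extension is neither tame nor fibered, and $\Tr(S)\neq R$. The case $p=5$ also shows that Corollary~\ref{cor.threefolds} is sharp.

For $p=2,3$, the cyclic permutation of the torus $t_1\cdots t_p=1$ gives such an example of dimension $p-1$. Taking products with tori, we obtain examples for all $d\geq2$ and all $p\leq d+3$.
\end{example}

\begin{example}[No bound for non-Galois covers]
For any $p$, let $R=\F_p[x]\subset S=\F_p[t]$ with $x=t^p(1+t)$. Since $dx/x=dt/(1+t)$, the splitting defined by $dx/x$ extends to the one defined by $dt/(1+t)$. Their nonzero centers are $\langle x\rangle$ and $\langle1+t\rangle$, respectively. The prime $\langle t\rangle$ lies over $\langle x\rangle$ and is not a center. So the extension is not fibered, although $\Tr(1)=p+1$ is a unit.
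\end{example}

\begin{example}[A fibered wild cover between strongly $F$-regular rings]
We adapt the elliptic cone of \cite[\S6]{CRF}. Let $k$ be algebraically closed with $p$ odd, and let $E'\to E$ be an \'etale isogeny of degree $p$ between ordinary elliptic curves. Dividing by $\pm1$ gives a map $g\colon\mathbb P^1\to\mathbb P^1$ of degree $p$ with ramification indices at most $2$. The Frobenius splittings of $E$ and $E'$ are unique, so they are compatible with each other and with $\pm1$. They descend to the two lines and induce compatible splittings of the section rings
\[
R=\bigoplus_{n\geq0}H^0(\mathbb P^1,\sO(n))\ \subset\ S=\bigoplus_{n\geq0}H^0(\mathbb P^1,g^*\sO(n)).
\]
These splittings divide degrees by $p$, so the vertex $\n$ of $S$ is a center. We have $w(\n)=1$, and $w=0$ elsewhere. By Theorem~\ref{thm.criterion}, the extension is fibered but not tame. Yet $R$ is regular, and $S$ is a Veronese ring, hence strongly $F$-regular. So the implication from fibered to tame in Corollary~\ref{cor.Frational} needs the Galois hypothesis.
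\end{example}

Without dividing by $\pm1$, the same construction gives wild Galois covers of dimension $2$ in arbitrarily large characteristic. For singular $S$, no bound on $p$ in terms of the dimension can therefore force tameness. Those covers are fibered, however, which leaves the following.

\begin{question}\label{question}
In Setting~\ref{setting}, is the extension fibered whenever $p>\dim S+3$?
\end{question}

We have proved this when $S$ is regular and when $\dim S\leq3$. By the proof of Corollary~\ref{cor.threefolds}, the general case would follow from the inequality $d\geq p-3$ for the Gorenstein strongly $F$-regular rings $B$ in Theorem~\ref{thm.isolated}.

\end{document}
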